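# Lee–Yang zeros and coherence of the two-site anyonic Josephson junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-dimensional anyons are characterized by an exchange angle $\theta$ that can be tuned with ultracold atoms. We determine how the ground-state coherence visibility of $N$ anyons in a double well depends on this angle, for every $N$ and both signs of the on-site energy $U$. For $U>0$ we prove that the visibility decreases strictly between the bosonic and the pseudo-fermionic point. For $U<0$ it obeys a circle theorem of Lee–Yang type: it vanishes at exactly $N-1$ angles per period, and these angles move monotonically with $U$. For large $N$ at fixed $\lambda=NU/(2J)$, with $J$ the tunneling energy, we obtain their density and spacing in closed form. For $-1<\lambda<0$ the first of them tends to $2\arcsin(1+\lambda)$, an edge that closes at the transition to imbalanced ground states. Below the edge, and for repulsion, we find the exact exponential rate at which the visibility is lost.

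## I. Introduction

In low dimensions the exchange of two identical particles can produce a phase intermediate between those of bosons and fermions [1]. On a one-dimensional lattice such anyons are equivalent to bosons with a density-dependent tunneling phase [2], which has been realized with ultracold atoms [3]. The symmetries and the integrable cases of this anyon-Hubbard model were recently classified in Ref. [4].

The two-site model was proposed as an anyonic Josephson junction by Brollo, Veronese and Salasnich [5]. They obtained its visibility analytically for two and three particles and numerically for larger $N$, and for attraction they noticed many angles at which the coherence disappears. Bonkhoff *et al.* [6] then found a unitary duality with the Bose-Hubbard dimer, and computed the coherences of all orders at $U=0$. For $U>0$ they used a coherent-state approximation, strong-coupling perturbation theory and numerics, and observed that repulsion does not displace the maxima and minima. To our knowledge, no exact description of the dependence on $\theta$ is available for general $N$ and $U\neq0$.

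Here we give such a description. For repulsion we prove the observation of Ref. [6], together with a product formula and two-sided bounds. For attraction we count the angles of complete incoherence, which we call *dark angles*, and determine their motion with $U$. We then solve the large-$N$ limit. No mean-field or Gaussian approximation is made.

The closest ideas come from the Lee–Yang theory [7] and its quantum extension [8]. Lee–Yang zeros appear as zeros of the coherence of a probe spin [9], and they have been used to locate quantum phase transitions [10]. Those works concern partition functions or generating functions of an order parameter. The visibility is an off-diagonal matrix element and needs a different argument. Ours combines the Ince equation of the dimer [11] with classical methods of Whittaker [12], Pólya and de Bruijn [13].

## II. The model

In bosonic variables the Hamiltonian of the junction is [5]

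$$
\hat H=-J\big(e^{-i\theta\hat N_2}\hat b_1^\dagger\hat b_2+\text{h.c.}\big)+\frac U2\sum_{j=1,2}\hat N_j(\hat N_j-1).\tag{1}
$$

We take $J>0$, fix the particle number $N\ge2$, and set $S=N/2$. With $\hat S_x=(\hat b_1^\dagger\hat b_2+\text{h.c.})/2$ and $\hat S_z=(\hat N_1-\hat N_2)/2$, the duality of Ref. [6] reads

$$
\hat H=\hat V\hat H_0\hat V^\dagger+\text{const},\qquad \hat H_0=-2J\hat S_x+U\hat S_z^2,\qquad \hat V=e^{i\theta\hat N_2(\hat N_2-1)/2}.\tag{2}
$$

It follows from $\hat V\hat b_2\hat V^\dagger=e^{-i\theta\hat N_2}\hat b_2$.

Let $E$ be the lowest eigenvalue of $\hat H_0$. By the Perron–Frobenius theorem it is simple, and its normalized eigenvector has amplitudes $c_m=c_{-m}>0$ on the states with $S_z=m$. They satisfy

$$
J(s_mc_{m+1}+s_{m-1}c_{m-1})=(Um^2-E)c_m,\qquad s_m^2=S(S+1)-m(m+1).\tag{3}
$$

For the reduced amplitudes $d_m=c_m\binom N{S+m}^{-1/2}$ this becomes

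$$
J\big[(S-m)d_{m+1}+(S+m)d_{m-1}\big]=(Um^2-E)d_m.\tag{4}
$$

By Eq. (2), the coherence of order $k<N$ in the ground state of $\hat H$ is

$$
\gamma_k(\theta)=\langle(\hat b_1^\dagger\hat b_2)^k\rangle=e^{ik(N-1)\theta/2}\,g_k(k\theta),\tag{5}
$$

where, with $n=N-k$,

$$
g_k(\theta)=\frac{N!}{n!}\sum_{\mu=-n/2}^{n/2}\binom n{n/2+\mu}\,d_{\mu-k/2}\,d_{\mu+k/2}\,e^{i\mu\theta}.\tag{6}
$$

The function $g_k$ is real and even. Writing $g=g_1$, the visibility and the condensate fraction of the bosonic atoms are [5]

$$
\alpha(\theta)=\frac2N|g(\theta)|,\qquad f_0=\frac{1+\alpha}2.\tag{7}
$$

A dark angle is a real zero of $g$. There the condensate is maximally fragmented. For $U=0$ the $d_m$ are all equal, and $\alpha=|\cos(\theta/2)|^{N-1}$ [6]. From now on $U\ne0$.

## III. Exact results

### A. Counting real zeros

Let $\mathcal T_n$ be the space of real-valued sums $f(\theta)=\sum_{\mu=-n/2}^{n/2}f_\mu e^{i\mu\theta}$. A nonzero $f$ has at most $n$ complex zeros modulo $2\pi$. Let $Z(f)$ count the real ones with multiplicity, and put $Z(0)=\infty$. Any lower bound on $Z$ survives limits in $\mathcal T_n$. For an even real function $M$ we write $M[f]=\sum_\mu M(\mu)f_\mu e^{i\mu\theta}$. We need the following statement of Rolle–Sturm type.

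**Property A.** *Let $M$ be an even real entire function of order at most one, with all its zeros in the strip $|\mathrm{Re}\,\mu|\le1/2$. Then $Z(M[f])\ge Z(f)$.*

As a function of $\mu^2$, $M$ has order at most $1/2$. By Hadamard's theorem it is a product over its zeros with no exponential factor, so we can treat each factor separately.

A pair of zeros $\pm i\eta$ acts, up to a constant, as $(\partial_\theta-\eta)(\partial_\theta+\eta)$. Here the claim is Rolle's theorem, applied twice with the integrating factors $e^{\mp\eta\theta}$. A real pair $\pm b$ acts as $T_{b,0}$, and a quadruple $\pm b\pm i\eta$ acts as $T_{b,\eta}T_{b,-\eta}$, where

$$
T_{b,\eta}=(\partial_\theta-\eta)^2+b^2,\qquad 0\le b\le 1/2 .
$$

Let $T=T_{b,\eta}$ and assume $Tf\ne0$. If $\theta_0$ and $\theta_0+L$ are consecutive distinct real zeros of $f$, two integrations by parts over this interval give

$$
\int e^{-\eta\theta}(Tf)\sin\frac{\pi(\theta-\theta_0)}L\,d\theta=\Big(b^2-\frac{\pi^2}{L^2}\Big)\int e^{-\eta\theta}f\sin\frac{\pi(\theta-\theta_0)}L\,d\theta.\tag{8}
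$$

The prefactor is not positive, because $L\le2\pi$. Hence every such interval contains a point where $Tf/f<0$. We mark one point in each interval, periodically.

Consider a zero of $f$ of multiplicity $p$ and the two marked points adjacent to it. If $p=1$, then $Tf$ changes sign between these points. If $p\ge2$, then $Tf/f\to+\infty$ at the zero, so $Tf$ vanishes once on each side, and also to order $p-2$ at the zero itself. In both cases $Tf$ has at least $p$ zeros between the marked points. This proves Property A.

When $Z(f)=n$, these are all the zeros of $Tf$. In that case *$T$ lowers the largest multiplicity from $p$ to $\max(p-2,1)$.*

### B. The ground-state polynomial

We represent the ground state of $\hat H_0$ by

$$
P(w)=\sum_m\binom N{S+m}d_m\,w^{S+m},\qquad F(t)=e^{-St}P(e^t).\tag{9}
$$

On $F$ the spin operators act as $\hat S_z=\partial_t$ and $2\hat S_x=N\cosh t-2\sinh t\,\partial_t$. The eigenvalue problem is therefore Ince's equation [11],

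$$
\hat H_0F=UF''+2J\sinh t\,F'-JN\cosh t\,F=EF.\tag{10}
$$

The zeros of $P$ play the role of Bethe roots, which have been studied extensively (see, e.g., Ref. [14]). They are simple, by uniqueness for Eq. (10). *They are negative for $U>0$ and lie on the unit circle for $U<0$.* For completeness we give a proof.

The polynomial $(1+w)^N$ has both properties. By the Trotter formula, $P$ is a limit of normalized polynomials obtained from it with the operators $e^{2\tau\hat S_x}$ and $e^{-\tau U\hat S_z^2}$, $\tau>0$. Both operators keep the coefficients positive and symmetric.

The first one moves the zeros by a Möbius map that preserves the real line and the unit circle. The second is a limit of products of factors $1-\delta Um^2$ with small $\delta>0$. For $U<0$, Property A applied to $F(i\theta)$ shows that such a factor keeps the zeros on the circle. For $U>0$ the factor is proportional to $(\eta+m)(\eta-m)$ with $\eta>S$. Rolle's theorem for $|w|^{-S\pm\eta}P(w)$ shows that each linear factor leaves at least $N-1$ real zeros, hence $N$. They are negative because the coefficients are positive.

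For $U<0$ we can thus write, up to normalization,

$$
F(t)=\cosh^{\varepsilon}(t/2)\prod_{j=1}^{(N-\varepsilon)/2}(\cosh t+x_j),\tag{11}
$$

where $\varepsilon\in\{0,1\}$ is the parity of $N$ and the $x_j\in(-1,1)$ are distinct.

### C. Repulsive interaction

**Result 1.** *Let $U>0$ and $1\le k<N$. There are numbers $v_l\in(0,1]$, independent of $\theta$, such that*

$$
\frac{|\gamma_k(\theta)|}{\gamma_k(0)}=\prod_{l=1}^{N-k}\sqrt{1-v_l\sin^2(k\theta/2)}.\tag{12}
$$

*Hence $|\gamma_k|$ decreases strictly on $0\le k\theta\le\pi$. Its minimum is zero if and only if $N-k$ is odd.*

We use Szegő's composition theorem [15]. Let $A=\sum_j\binom njA_jw^j$ and $B=\sum_j\binom njB_jw^j$ have degree $n$, and let the zeros of $A$ lie in a closed disc or closed half-plane $\mathcal D$. Then every zero of $A*B=\sum_j\binom njA_jB_jw^j$ has the form $-\zeta\beta$, with $\zeta\in\mathcal D$ and $B(\beta)=0$.

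From Eq. (6) and $d_m=d_{-m}$,

$$
e^{in\theta/2}g_k(\theta)\propto(A*B)(e^{i\theta}),\qquad B=P^{(k)},\qquad A(w)=w^nB(1/w).\tag{13}
$$

By Rolle's theorem $A$ and $B$ have simple negative zeros. Taking for $\mathcal D$ the upper and then the lower half-plane, we see that composition with $B$ preserves the reality of all zeros.

This composition is an invertible linear map, since $B_j>0$. It sends a neighborhood of $A$, made of real polynomials with only real zeros, onto a neighborhood of $A*B$. A multiple zero could be split into nonreal ones by a small perturbation, so the zeros $-r_l$ of $A*B$ are simple. They are negative because the coefficients are positive.

Equation (12) follows, with $v_l=4r_l/(1+r_l)^2$. The set of the $r_l$ is invariant under $r\to1/r$, so it contains $1$ exactly when $n$ is odd. This proves Result 1.

For $k=1$ put $\sigma^2=-g''(0)/g(0)=\frac14\sum_lv_l$. The inequalities $(1-y)^v\le1-vy\le e^{-vy}$, valid for $v,y\in[0,1]$, give

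$$
|\cos(\theta/2)|^{4\sigma^2}\le\frac{\alpha(\theta)}{\alpha(0)}\le e^{-2\sigma^2\sin^2(\theta/2)}.\tag{14}
$$

Since $4\sigma^2\le N-1$, the normalized visibility is never below its noninteracting value.

### D. Attractive interaction: an integral representation

For $U<0$ the location of the zeros of $P$ is not enough. For example, $1+w^5+\delta(w^2+w^3)$ has all its zeros on the unit circle for small real $\delta$, but Eq. (13) with $k=1$ turns it into a multiple of $w^2$. We must use the eigenvalue equation again.

Put $\kappa=2J/|U|$ and $\mathcal L[W](m)=\int_{-\infty}^\infty W(t)e^{mt}dt$. With $F$ normalized as in Eq. (11), define

$$
I(m)=\mathcal L\big[e^{-\kappa\cosh t}F\big](m).\tag{15}
$$

The operator in Eq. (10) is symmetric for the weight $e^{-\kappa\cosh t}$. Moving it from $F$ onto $e^{mt}$ shows that $I(m)$ satisfies Eq. (4). Since $E$ is simple and $I>0$ on the real axis, we obtain $d_m\propto I(m)$ for $m=-S,\dots,S$. This is an integral equation of Whittaker's type [12]. It interpolates the amplitudes by an entire function, whose zeros we can locate.

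**Property B.** *Let $W=e^{-\kappa\cosh t}\cosh^\varepsilon(t/2)\prod_j(\cosh t+x_j)$, with any finite set of $x_j\in(-1,1)$. Then $\mathcal L[W]$ has only imaginary zeros. Moreover, $\Psi_W=\mathcal L[W\cosh t]/\mathcal L[W]$ has positive derivative for $m>0$ and positive imaginary part in the open first quadrant.*

The first assertion is due to Pólya, and the method is that of Pólya and de Bruijn [13].

The derivative $\Psi_W'(m)$ is the covariance of $\cosh t$ and $t\tanh(mt)$ for the weight $W\cosh(mt)$ on $t>0$. Both functions are increasing, so $\Psi_W'>0$.

For the other assertions set $m=iz$. All the transforms below are nonzero real entire functions of $z$, of order at most one.

We begin with $W=e^{-\kappa\cosh t}$, whose transform is the Bessel function $2K_{iz}(\kappa)$. The function $\psi(y)=K_{iz}(\kappa e^y)$ solves $-\psi''+\kappa^2e^{2y}\psi=z^2\psi$ and decays as $y\to\infty$. Therefore

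$$
z^2\int_0^\infty|\psi|^2dy=\overline{\psi(0)}\,\psi'(0)+\int_0^\infty\big(|\psi'|^2+\kappa^2e^{2y}|\psi|^2\big)dy.
$$

At a zero of $\mathcal L[W]$ we have $\psi(0)=0$, so $z$ is real. At a zero of $\mathcal L[(\cosh t+x)W]$, with $x$ any real number, we have $\psi'(0)=\kappa x\psi(0)$, so $z^2$ is real. Since $\Psi_W'>0$, the latter transform has at most two nonreal zeros $z$, counted with multiplicity.

Up to a constant, the general $W$ is obtained by multiplying by factors $2\cosh(t/2-i\beta)$ with $|\beta|<\pi/2$. Each factor changes a transform $h(z)$ into

$$
e^{i\beta}h(z+i/2)+e^{-i\beta}h(z-i/2).\tag{16}
$$

This operation does not increase the number $2\nu$ of nonreal zeros. To see it, let $h$ first be a real polynomial of degree $p$. By continuity we may assume that $e^{i\beta}h(z+i/2)$ has no real zero. It has at most $\nu$ zeros in the upper half-plane, so its argument decreases by at least $(p-2\nu)\pi$ along the real axis. Its real part then vanishes at least $p-2\nu$ times, as required. A general $h$ is, by Hadamard's theorem, a locally uniform limit of real polynomials with the same nonreal zeros, and Hurwitz's theorem extends the conclusion to it.

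Thus $\mathcal L[W]$ has no zeros off the imaginary $m$ axis, and $\mathcal L[(\cosh t+x)W]$ has at most two. The latter function is even and real, so a zero in an open quadrant would produce four. It follows that $\Psi_W$ takes no real value in the open first quadrant. Its imaginary part has a constant sign there, and $\Psi_W'>0$ makes this sign positive. This proves Property B.

### E. Number of dark angles

**Result 2.** *For every $U<0$, the function $g$ has exactly $N-1$ zeros modulo $2\pi$. They are real and simple.*

The function $I$ is even, has order at most one, and grows faster than any power on the real axis. By Property B,

$$
I(m)=I(0)\prod_{l=1}^\infty\Big(1+\frac{m^2}{\eta_l^2}\Big),\qquad\eta_l>0.
$$

With $n=N-1$, Eq. (6) becomes

$$
g\propto\tilde g=M\big[\cos^n(\theta/2)\big],\qquad M(\mu)=I(\mu+\tfrac12)\,I(\mu-\tfrac12).\tag{17}
$$

The zeros of $M$ are $\pm\frac12\pm i\eta_l$. They lie on the boundary of the strip allowed by Property A, and so $Z(g)=n$.

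Up to constants, $M$ acts as the product of the commuting operators $T_{1/2,\pm\eta_l}$. We may apply $n$ of them last. Each one lowers the largest multiplicity until it equals one, so all zeros are simple. This proves Result 2.

The same proof shows that *$g_k$ has $N-k$ simple real zeros per period whenever $k(k+1)\le N$.* The operators are now $T=T_{k/2,\eta}$ with $\eta\neq0$, and only the choice of the marked points in Sec. III A changes. If $f\propto\prod_{j=1}^n\sin[(\theta-\vartheta_j)/2]$, we mark in each interval the point where $f'/f=\eta$. At that point

$$
4\,Tf/f=k^2-n-\sum_j\cot^2[(\theta-\vartheta_j)/2]<0,
$$

because $k^2\le n=N-k$.

### F. Motion of the dark angles

We label the dark angles as $0<\theta_1<\dots<\theta_{N-1}<2\pi$. By symmetry $\theta_{N-l}=2\pi-\theta_l$, so it is enough to consider $l<N/2$.

**Result 3.** *For $l<N/2$, the angle $\theta_l$ decreases strictly with $|U|$, from $\pi$ at $U\to0^-$ to $(2l-1)\pi/(N-1)$ at $U\to-\infty$.*

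For comparison, in general Ising ferromagnets the first Lee–Yang zero moves monotonically with the couplings, but the others need not do so [16].

A dot will denote $\partial_\kappa$. We pass monotonicity from the $x_j$ to $I$, and then from $I$ to $g$.

The first step is Stieltjes' classical argument. Evaluating Eq. (10) at the zeros of $F$ gives

$$
\sum_{j'\ne j}\frac2{x_{j'}-x_j}-\frac{1/2}{1+x_j}+\frac{1/2+\varepsilon}{1-x_j}=\kappa .
$$

Differentiating, we find

$$
\sum_{j'\neq j}\frac{2(\dot x_j-\dot x_{j'})}{(x_j-x_{j'})^2}+\Big[\frac{1/2}{(1+x_j)^2}+\frac{1/2+\varepsilon}{(1-x_j)^2}\Big]\dot x_j=1.\tag{18}
$$

For the index with the smallest $\dot x_j$ the sum is not positive. Hence all $\dot x_j>0$.

Next let $W=e^{-\kappa\cosh t}F$ and $W_j=W/(\cosh t+x_j)$. Equation (15) gives

$$
\varphi(m)\equiv-\frac{\dot I(m)}{I(m)}=\Psi_W(m)-\sum_j\frac{\dot x_j}{\Psi_{W_j}(m)+x_j}.\tag{19}
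$$

By Property B, $\varphi'>0$ for $m>0$, and $\mathrm{Im}\,\varphi>0$ in the open first quadrant.

Put $\Phi(\mu)=\varphi(\mu+\frac12)+\varphi(\mu-\frac12)$. For any real $y$, the function $-\dot M-yM=M(\Phi-y)$ is even, real and entire, of order at most one. In the half-plane $\mathrm{Re}\,\mu>1/2$ it has at most one zero $\mu_0$, which is real and simple. Apart from a possible factor $\mu^2-\mu_0^2$, it thus satisfies the hypotheses of Property A. That factor, acting on $\cos^n(\theta/2)$, leaves a zero of order at least $n-2$ at $\pi$. Therefore

$$
Z\big(-\partial_\kappa\tilde g-y\,\tilde g\big)\ge n-2\qquad\text{for all real }y.\tag{20}
$$

Finally consider $R=-\partial_\kappa\tilde g/\tilde g$, with $n\ge2$. For $h>0$, $R(ih)$ is the average of $\Phi(\mu)$ with the positive weights $\binom n{n/2+\mu}M(\mu)\cosh(\mu h)$. On the allowed values of $\mu$ the function $\Phi$ increases strictly with $|\mu|$. The covariance argument used for $\Psi_W$ then gives $dR(ih)/dh>0$, so $R$ is not constant.

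Suppose that $R$ took a real value $y$ at a point $\theta$ of the half-strip $0<\mathrm{Re}\,\theta<\pi$, $\mathrm{Im}\,\theta>0$. The nonzero function in Eq. (20) would have the four nonreal zeros $\pm\theta,\pm\bar\theta$, and more than $n$ zeros in total. This is impossible. So $\mathrm{Im}\,R$ has a constant sign in the half-strip, and $dR(ih)/dh>0$ makes it negative.

Near a dark angle $R=\dot\theta_l/(\theta-\theta_l)+O(1)$. We conclude that $\dot\theta_l\ge0$ for $l<N/2$.

It remains to find the limits. As $\kappa\to\infty$, $g/g(0)\to\cos^n(\theta/2)$. As $\kappa\to0$, Eq. (3) gives $c_{\pm S}\to2^{-1/2}$ and $c_m=O(\kappa)$ for $|m|<S$, with $c_{\pm(S-1)}$ exactly of order $\kappa$. The two extreme terms then dominate Eq. (6), and $g/g(0)\to\cos(n\theta/2)$. The function $\theta_l(\kappa)$ is analytic, nondecreasing and not constant, so it increases strictly. This proves Result 3.

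Consequently, *at a fixed $\theta\in(0,\pi)$, the number of values of $U$ at which the visibility vanishes equals the number of positive odd integers smaller than $(N-1)\theta/\pi$.*

As an illustration, for $N=3$ Eqs. (4) and (6) give

$$
\cos\theta_1=-\tfrac13\Big[1+U/J+\sqrt{(1+U/J)^2+3}\,\Big].
$$

This angle indeed decreases from $\pi$ to $\pi/2$.

## IV. Large number of particles

We now let $N\to\infty$ at fixed $\lambda=NU/(2J)\neq0$. Define

$$
\theta_c=\begin{cases}\pi,&\lambda>0,\\ 2\arcsin(1+\lambda),&-1<\lambda<0,\\ 0,&\lambda\le-1,\end{cases}\tag{21}
$$

and, with $C=\cos(\theta/2)$,

$$
u(\theta)=\frac{\sqrt{C^2+\Delta}-C}\lambda,\qquad \Delta=\begin{cases}\lambda(\lambda+2),&\lambda\ge-1,\\-1,&\lambda\le-1.\end{cases}\tag{22}
$$

For $\lambda<0$ one has $\Delta=-\cos^2(\theta_c/2)$.

**Result 4.** *For $\lambda<0$, the first dark angle converges to $\theta_c$. The distribution of the dark angles converges weakly to the probability density*

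$$
\rho(\theta)=\frac1{2\pi}\mathrm{Re}\sqrt{1-u(\theta)^2},\qquad\theta_c<\theta<2\pi-\theta_c,\tag{23}
$$

*with the principal square root. Uniformly for $\theta_l$ in compact subsets of $(\theta_c,\pi)$,*

$$
N\rho(\theta_l)\,(\theta_{l+1}-\theta_l)\to1.\tag{24}
$$

*For $\lambda>-1$ and $0\le\theta<\theta_c$,*

$$
\lim_{N\to\infty}\frac1N\ln\frac{\alpha(\theta)}{\alpha(0)}=-\frac12\int_0^\theta\sqrt{u(t)^2-1}\,dt.\tag{25}
$$

The rest of this section contains the proof.

### A. Differential equations

Let $\mathcal E_N=E/(JN)$, and let $\mathcal E$ be the minimum of $-x+\lambda(1-x^2)/2$ over $|x|\le1$. Thus $\mathcal E=-1$ for $\lambda\ge-1$, and $\mathcal E=(\lambda+1/\lambda)/2$ otherwise. In both cases $\Delta=\lambda(\lambda-2\mathcal E)$. We have

$$
|\mathcal E_N-\mathcal E|\le|\lambda|/N.\tag{26}
$$

The upper bound on $\mathcal E_N$ follows from spin coherent trial states. The lower bound follows from $0\le\hat S_z^2\le S(S+1)-\hat S_x^2$.

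Set $p_m=c_m^2$ and $q_m=s_mc_mc_{m+1}$, so that $g=\sum_mq_me^{i(m+1/2)\theta}$. Multiplying Eq. (3) by $c_m$, and by $s_mc_{m+1}-s_{m-1}c_{m-1}$, gives respectively

$$
J(q_m+q_{m-1})=(Um^2-E)p_m,
$$

$$
J(s_m^2p_{m+1}-s_{m-1}^2p_{m-1})=(Um^2-E)(q_m-q_{m-1}).
$$

We introduce $\chi=\sum_mp_me^{im\theta}$, $Y=\sin(\theta/2)\,g/S$ and $D=S^{-1}\partial_\theta$. Summing the two identities against $e^{im\theta}$ yields the exact system

$$
\begin{aligned}
(\lambda D^2+2\mathcal E_N)\chi&=-2\cot(\theta/2)\,Y,\\
(\lambda D^2+2\mathcal E_N)Y&=-\sin\theta\,(D^2+1+S^{-1})\chi-S^{-1}\cos\theta\,D\chi .
\end{aligned}\tag{27}
$$

Take any sequence of real angles $\theta^{(N)}\to\theta_*\in(0,\pi)$ and write $\theta=\theta^{(N)}+y/S$. We also allow the coupling to depend on $N$ and converge to $\lambda\ne0$. Rescale the solution so that $(\chi,D\chi,Y,DY)$ is a unit vector at $y=0$.

Along a subsequence these initial data converge. The solution then converges, locally uniformly in complex $y$, to a nonzero real solution $(\chi_*,Y_*)$ of the limiting system, which has constant coefficients.

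The component $Y_*$ is not identically zero. Otherwise both $\lambda\partial_y^2+2\mathcal E$ and $\partial_y^2+1$ would annihilate $\chi_*$, and $\lambda\ne2\mathcal E$ would force $\chi_*=0$.

Eliminating $\chi_*$, we obtain for $Y_*$ a fourth-order equation with characteristic polynomial

$$
(\lambda r^2+2\mathcal E)^2-4C^2(r^2+1)=\lambda^2(r^2+1-u^2)(r^2+1-\tilde u^2).\tag{28}
$$

Here everything is evaluated at $\theta_*$, and $\tilde u$ is given by Eq. (22) with the opposite sign of the square root.

For $\lambda<0$, Result 2 and Hurwitz's theorem imply that *$Y_*$ has only real zeros*. This fact selects the relevant solutions.

### B. Density of dark angles

Let $\lambda<0$ and $\theta_c<\theta_*<\pi$. Then $u^2$ and $\tilde u^2$ are nonreal complex conjugates. The roots of Eq. (28) are $\pm a\pm ib$, with $a>0$ and $b=2\pi\rho(\theta_*)>0$. Hence

$$
e^{iby}Y_*(y)=B_+e^{ay}+B_-e^{-ay}+e^{2iby}\big(\bar B_+e^{ay}+\bar B_-e^{-ay}\big).
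$$

Under the shifts $y\to y+2\pi ij/a$, with integer $j\to+\infty$, the right-hand side converges to $B_+e^{ay}+B_-e^{-ay}$. If $B_+B_-\neq0$ this limit has zeros, and by Hurwitz's theorem $Y_*$ would have nonreal zeros.

Therefore $Y_*\propto e^{\pm ay}\cos(by+\beta)$ with $\beta$ real. Its zeros are simple and spaced by $\pi/b$, which corresponds to $1/(N\rho)$ in $\theta$. The sequence $\theta^{(N)}$ was arbitrary, so Eq. (24) follows. It also follows that a compact interval in $(\theta_c,\pi)$ contains $N\int\rho\,d\theta+o(N)$ dark angles. By symmetry the same holds in $(\pi,2\pi-\theta_c)$.

To obtain weak convergence, it remains to check that $\rho$ has total mass one. The map $\mathcal J(w)=(1+w)^2/(4w)$ sends the unit disc conformally onto the complement of $[0,1]$ in the Riemann sphere, and $\mathcal J(e^{i\theta})=C^2$. For $|w|<1$ define $\zeta(w)$ in the unit disc by $|\Delta|\,\mathcal J(\zeta)=\mathcal J(w)$, and put $v=|\Delta|\zeta/\lambda^2$.

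The function $v$ is bounded and analytic, with $v(0)=0$. It avoids $[1,\infty)$. Indeed $|v|<1$ for $\lambda\le-1$, while for $-1<\lambda<0$ a value $v\ge1$ would require $\mathcal J(w)\in(|\Delta|,1]$.

On the arc $\theta_c<\theta<2\pi-\theta_c$, the boundary value of $v$ is $u^2$ or its conjugate. On the complementary arc, when present, it is real and at least $1$. The mean-value theorem for the harmonic function $\mathrm{Re}\sqrt{1-v}$ now gives $\int\rho\,d\theta=1$.

This proves Eq. (23). It also shows that $\limsup\theta_1\le\theta_c$, which settles the limit of $\theta_1$ for $\lambda\le-1$.

### C. The first dark angle

For $-1<\lambda<0$ we must still exclude isolated zeros below $\theta_c$.

Let $0<\theta_*<\theta_c$. Then $u$ and $\tilde u$ are the distinct positive roots of $|\lambda|u^2-2Cu+2-|\lambda|$. This polynomial is positive at $u=1$ and the product of its roots exceeds $1$, so both roots exceed $1$. Equation (28) has therefore four distinct real roots.

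It follows that $Y_*$ is a sum of real exponentials and has finitely many real zeros. It has no other zeros, so by Hadamard's theorem it is a polynomial times an exponential. By linear independence it is a single exponential, and $Y_*(0)\neq0$. Hence *no sequence of dark angles converges to a point of $(0,\theta_c)$.*

To exclude dark angles that tend to $0$, we first prove a bound at finite $N$:

$$
\sin(\theta_1/2)\ge1-2\ell\qquad\text{if }\ \ell\equiv|\lambda|(1+1/N)<1/2.\tag{29}
$$

By Eq. (10), the function $h(\theta)=e^{-(\kappa/2)\cos\theta}F(i\theta)$ satisfies $h''=Qh$, where

$$
Q=\frac{\kappa^2}4\sin^2\theta+\frac\kappa2(N+1)\cos\theta-\frac EU\ \ge\ \frac\kappa2(1-\cos\theta)\big[\kappa\cos^2(\theta/2)-N-1\big].
$$

Here we used $|E|\le J(N+1)$, which follows from Eq. (26). Since $\kappa=N/|\lambda|$, $h(0)>0$ and $h'(0)=0$, the function $h$ stays positive as long as $\cos^2(\theta/2)\ge\ell$. The zeros of $P$ thus lie on the arc $|\arg(-w)|\le\delta$, where $\sin^2(\delta/2)=\ell$ and $\delta<\pi/2$.

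Consider the closed disc with center $-1/\cos\delta$ and radius $\tan\delta$. It contains this arc, lies in the sector $|\arg(-w)|\le\delta$, and is invariant under $w\to1/w$. By the Gauss–Lucas theorem it contains the zeros of $B=P'$ in Eq. (13), and therefore also those of $A$. Szegő's theorem gives $|\theta_l-\pi|\le2\delta$, which is Eq. (29).

Now fix $\vartheta\in(0,\theta_c(\lambda))$. By Eq. (29) there is a $\lambda_0\in(\lambda,0)$ at which $\theta_1>\vartheta$ for all $N$. On the interval $[\lambda,\lambda_0]$ the edge $\theta_c$ stays above $\vartheta$. By compactness and the exclusion proved above, for large $N$ we have $g(\vartheta)\neq0$ at every coupling in this interval.

Since $\theta_1$ is continuous in the coupling, it cannot cross $\vartheta$. Thus $\theta_1>\vartheta$ at the coupling $\lambda$ for large $N$, and $\theta_1\to\theta_c$.

### D. Decay of the visibility

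Let $\lambda>-1$ and $0<\vartheta<\theta_c$. By Secs. III C and IV C, for large $N$ and $\theta$ in a fixed complex neighborhood of $[0,\vartheta]$, the point $e^{i\theta}$ stays uniformly away from the zeros of the polynomial (13) with $k=1$. The functions $r_N=g'/(Sg)$ are therefore analytic and uniformly bounded there.

Let $r(\theta)$ be the limit of any convergent subsequence. In the construction of Sec. IV A we then have $Y_*\propto e^{r(\theta_*)y}$, so $r(\theta_*)$ is a root of Eq. (28). By analyticity, either $r^2=u^2-1$ throughout $[0,\vartheta]$ or $r^2=\tilde u^2-1$ throughout.

At $\theta=0$ we have $r=0$, $u=1$ and $\tilde u^2=(2+\lambda)^2/\lambda^2\ne1$. This selects the first alternative.

Moreover $r\le0$. For repulsion this follows from Result 1. For attraction it holds because $g'/g=\frac12\sum_l\cot[(\theta-\theta_l)/2]$ vanishes at $0$ and decreases on $[0,\theta_1)$.

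By Montel's theorem, $r_N\to-\sqrt{u^2-1}$ uniformly on $[0,\vartheta]$. Integration gives Eq. (25) and completes the proof of Result 4.

## V. Conclusions

The sign of the interaction decides how the anyonic angle destroys the coherence of the junction. Repulsion gives a strictly monotonic loss on $[0,\pi]$. Any attraction, however weak, splits the zero of the free visibility at $\theta=\pi$ into $N-1$ simple dark angles, which spread monotonically toward equal spacing. This explains and quantifies the numerical findings of Refs. [5,6].

The large-$N$ formulas tie the dark angles to the Josephson physics of Ref. [17]. For $-1<\lambda<0$ the edge obeys $\sin(\theta_c/2)=(\Omega/\Omega_0)^2$, where $\Omega=\Omega_0\sqrt{1+\lambda}$ is the bosonic Josephson frequency. For $\lambda\le-1$ the density reduces to

$$
\rho(\theta)=\frac1{2\pi}\mathrm{Re}\sqrt{1-e^{i\theta}/\lambda^2}.
$$

Thus $2\pi\rho(0)=\sqrt{1-\lambda^{-2}}$ is the imbalance of the symmetry-broken stationary solutions, just as the Lee–Yang density at zero field gives the spontaneous magnetization [7]. Equation (25) extends the free decay law of Ref. [6], which it reproduces as $\lambda\to0$, to all $\lambda>-1$.

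Our results concern the ground state of the symmetric junction. Positive temperature, attractive coherences of order $k$ with $k(k+1)>N$, and the spacing of the dark angles near $\theta_c$ and $\pi$ are not treated here.
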